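\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}\newcommand{\sT}{\mathscr{T}}
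\newcommand{\sV}{\mathscr{V}}\newcommand{\sX}{\mathscr{X}}
\newcommand{\Mor}{\mathscr{M}\mathrm{or}}
\newcommand{\coMor}{\mathrm{co}\mathscr{M}\mathrm{or}}
\newcommand{\bMor}{\mathbb{M}\mathrm{or}}
\newcommand{\cobMor}{\mathrm{co}\mathbb{M}\mathrm{or}}
\newcommand{\unit}{\mathbf{1}}\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}\newcommand{\conv}{\mathrm{conv}}
\newcommand{\id}{\mathrm{id}}\newcommand{\cobar}{\mathbin{\Box}}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tot}{Tot}\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Pro}{Pro}\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\SSeq}{SSeq}\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\LcoMod}{LcoMod}\DeclareMathOperator{\BMod}{BMod}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

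\begin{document}

\title{Koszul duality for Morita categories beyond positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the augmented nonunital operads for which Koszul duality is an equivalence of Morita categories: they are exactly those whose unary part is nilpotent. For these we prove an equivalence of double $\infty$-categories. After a change of base, the $(\infty,2)$-categorical equivalence extends to all nonunital operads. We also treat operads and bimodules with terms in arity zero, under a connectivity hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The duality between operads and cooperads given by the bar and cobar constructions $B$ and $C$ goes back to Ginzburg--Kapranov \cite{GK} and Getzler--Jones \cite{GJ}. Ching \cite{Ching} showed that it is an equivalence for operads in spectra that are \emph{strongly positive}, meaning that $\sO(0)=0$ and $\sO(1)=\Sph$. Heuts \cite{Heuts} proved the corresponding statement for bimodules concentrated in positive arities. Using Goodwillie calculus, Blans \cite{Blans} combined these results into an equivalence of $(\infty,2)$-categories
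\[
\Mor_+\simeq\coMor_+ .
\]
On the left, the objects are strongly positive operads, and the morphisms are bimodules, composed by the relative composition product $M\circ_\sO N$. On the right we have strongly positive cooperads and bicomodules, composed by the cobar construction $M\cobar_\sQ N$.

This paper concerns what happens without positivity. As in \cite{Blans}, we work in the $(\infty,2)$-category $\sS$ of stable presentable $\infty$-categories and symmetric sequences in positive arities. A \emph{nonunital operad on $\sA$} is an algebra $\sO$ in $\sS(\sA,\sA)$; for $\sA=\Sp$ this is the usual notion. Its unary part $\sO_1$ is a monad on $\sA$. We need three conditions on unary parts.
\begin{itemize}
\item An augmented monad is \emph{nilpotent} if its modules are generated, as a thick subcategory, by the trivial modules.
\item A comonad is \emph{regular} if its comodules are generated, as a thick subcategory, by the cofree comodules.
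\item A coaugmented comonad is \emph{conilpotent} if its comodules are generated under colimits by the trivial comodules.
\end{itemize}
Our first theorem gives the exact range of the duality.

\begin{introtheorem}\label{thm:A}
Koszul duality is an equivalence from the Morita double $\infty$-category of augmented nonunital operads $\sO$ with $\sO_1$ nilpotent to the dual Morita double $\infty$-category of coaugmented nonunital cooperads $\sQ$ with $\sQ_1$ regular and conilpotent.

This range is optimal. For any augmented nonunital operad $\sO$, the comparison map
\[
M\circ_\sO N\longrightarrow BM\cobar_{B\sO}BN
\]
is an equivalence for all right modules $M$ and left modules $N$ in $\sS$ if and only if $\sO_1$ is nilpotent.
\end{introtheorem}

The vertical morphisms of these double categories are maps of operads and of cooperads. So already in the strongly positive case, Theorem~\ref{thm:A} contains the theorems of Ching, Heuts and Blans, none of which is used in the proof. It also applies, for instance, to the rational nonunital framed little discs operads.

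If the duality is allowed to change the base category, no hypothesis on the operad is needed. Call a cooperad \emph{admissible} if cobar constructions over it are preserved by composition. This is the condition under which the dual Morita category is defined.

\begin{introtheorem}\label{thm:B}
There is an equivalence $\Mor(\sS)\simeq\coMor(\sS)$ between the Morita $(\infty,2)$-category of all nonunital operads and the dual Morita $(\infty,2)$-category of all admissible nonunital cooperads. It sends an operad $\sO$ on $\sA$ to a cooperad on $\LMod_{\sO_1}(\sA)$. A nonunital cooperad $\sQ$ is admissible if and only if $\sQ_1$ is regular.
\end{introtheorem}

The remaining restriction is the absence of arity zero, which excludes algebras over operads. It cannot simply be dropped: once arbitrary constant terms are allowed, a strongly positive cooperad in spectra is not admissible unless its homology with field coefficients is trivial (Proposition~\ref{prop:nogo}). It can, however, be replaced by connectivity.

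\begin{introtheorem}\label{thm:C}
Let $R$ be a connective commutative ring spectrum. Consider the symmetric sequences of $R$-modules that are $(1-n)$-connective in each arity $n\geq0$. Among these, Koszul duality is an equivalence from the Morita double $\infty$-category of augmented operads whose augmentation ideal is $(2-n)$-connective in arity $n$ to the dual Morita double $\infty$-category of coaugmented cooperads whose coaugmentation coideal is $(3-n)$-connective in arity $n$.
\end{introtheorem}

For a connective strongly positive operad and left modules concentrated in arity zero, this is the Koszul duality for connected algebras of Ching--Harper \cite{CH}. We do not claim that the bounds in Theorem~\ref{thm:C} are optimal.

All three results are deduced from Theorem~\ref{thm:general}, which holds in an arbitrary $(\infty,2)$-category. Its proof applies Blom's Morita construction \cite{Blom} to twisted arrow categories. The use of twisted arrows for Koszul duality is due to Lurie \cite[\S5.2]{HA}, and was extended to modules in \cite{BCN,BB}. Matsuoka \cite{Matsuoka} obtained an equivalence of higher Morita categories for positive $E_n$-algebras in complete filtered symmetric monoidal stable $\infty$-categories; the composition product does not fit that setting. Our notion of nilpotence and the descent argument in Lemma~\ref{lem:descent} are modelled on Mathew's descendable algebras \cite[\S3]{Mathew}. Induction on arity is the method of \cite{Ching,Heuts}, and the idea of working relative to $\sO_1$ appears in \cite{GK,CH}.

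\subsection*{Notations and conventions}
\begin{enumerate}
\item Category means $\infty$-category. A double category is a Segal object in categories, and a $2$-category is a double category whose category of objects is a space. We enlarge the universe when necessary.
\item Composition in a $2$-category $\sX$ is written $\circ$ or by juxtaposition, and $\unit$ is an identity $1$-morphism. Composing on either side with a $1$-morphism is called whiskering.
\item An algebra on $x$ is an algebra $A$ in $\sX(x,x)$. A left $A$-module is one in $\sX(w,x)$ for some $w$, and similarly for right modules. We regard these as bimodules with $\unit$ acting on the other side.
\item $\sX^\co$ has the opposite mapping categories. The dual of a statement is the same statement for $\sX^\co$.
\end{enumerate}

\section{Morita categories}

Fix a $2$-category $\sX$. We need a form of the Morita construction that applies equally to $\sX$ and to $\sX^\co$.

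\begin{definition}
A geometric realization or totalization in a mapping category of $\sX$ is \emph{absolute} if it is preserved by all whiskerings. An algebra $A$ is \emph{admissible} if, for every right module $M$ and left module $N$, the bar construction $MA^\bullet N$ has an absolute realization $M\circ_AN$. Dually, a coalgebra $Q$ is admissible if every cobar construction $MQ^\bullet N$ has an absolute totalization $M\cobar_QN$.
\end{definition}

Split simplicial objects have absolute realizations. Recall from \cite{Blom} that a lax functor $F\colon[n]\to\sX$ consists of algebras $F_{ii}$ and bimodules $F_{ij}$, with coherent balanced maps $F_{jk}\circ F_{ij}\to F_{ik}$.

\begin{definition}
Let $\bMor(\sX)_n\subseteq\Lax([n],\sX)$ be the full subcategory on those $F$ for which each $F_{ii}$ is admissible and each map $F_{jk}\circ_{F_{jj}}F_{ij}\to F_{ik}$ is an equivalence. Put $\cobMor(\sX)_n=\bMor(\sX^\co)_n^\op$.
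\end{definition}

\begin{theorem}[{\cite[Theorem B and \S\S13--14]{Blom}}]\label{thm:blom}
If all mapping categories of $\sX$ have geometric realizations and these are absolute, then $\bMor(\sX)$ is a double category. Its objects are algebras, its vertical morphisms are algebra maps, and its horizontal morphisms are bimodules.
\end{theorem}

For monoidal categories this is due to Haugseng \cite{Haugseng}; see also \cite[\S4.4]{HA}.

\begin{proposition}\label{prop:hat}
For any $\sX$, both $\bMor(\sX)$ and $\cobMor(\sX)$ are double categories.
\end{proposition}
\begin{proof}
Apply the presheaf functor, which is lax monoidal, to the mapping categories of $\sX$. Localize the resulting categories at the maps expressing the absolute realizations of $\sX$. These maps are stable under whiskering by representables, so the local equivalences are stable under all whiskerings. By \cite[Proposition A.3.25]{BB}, such a compatible family of localizations defines a $2$-category $\widehat\sX$. It satisfies the hypothesis of Theorem~\ref{thm:blom}.

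Representables are local, so $\sX\to\widehat\sX$ is fully faithful on mapping categories, and it preserves absolute realizations. Hence $\bMor(\sX)$ is the locally full double subcategory of $\bMor(\widehat\sX)$ on the admissible algebras of $\sX$ and the bimodules lying in $\sX$. The other statement is dual.
\end{proof}

We write $\Mor(\sX)$ and $\coMor(\sX)$ for the completions of the horizontal $2$-categories.

\begin{remark}\label{rem:hat}
By computing in $\widehat\sX$, we may use the standard properties of relative tensor products \cite[\S\S4.3--4.4, 4.6.2]{HA} whenever the realizations involved are absolute. These include associativity, unitality, and the adjunction between induction and restriction. Moreover, if a simplicial object of $\sX$ has a realization in $\widehat\sX$ that lies in $\sX$, then this is an absolute realization in $\sX$.
\end{remark}

The following change of base will be used for Theorem~\ref{thm:B}.

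\begin{lemma}\label{lem:base}
Let $A_0\to A$ be a map of admissible algebras on $x$. Let $F\colon x\to y$ be a right $A_0$-module and $U\colon y\to x$ a left $A_0$-module, with $UF\simeq A_0$ as bimodules and $F\circ_{A_0}U\simeq\unit$. Then $A'=F\circ_{A_0}A\circ_{A_0}U$ is an algebra on $y$. If it is admissible, then $(x,A)\simeq(y,A')$ in $\Mor(\sX)$.
\end{lemma}
\begin{proof}
Work in $\widehat\sX$, and let $G$ be the right $A$-module $F\circ_{A_0}A$. For $X\in\widehat\sX(y,y)$ we have
\[
\Map_A(XG,G)\simeq\Map_{A_0}(XF,G)\simeq\Map(X,G\circ_{A_0}U)=\Map(X,A').
\]
So $A'$ is an endomorphism object of $G$. By \cite[\S4.7.1]{HA} it is an algebra and $G$ is an $(A',A)$-bimodule. The map $A'F\to G$ induced by $F\to G$ is an equivalence.

For any algebra $A''$, the functor $G\circ_A-\colon\BMod_{(A,A'')}\to\BMod_{(A',A'')}$ covers the equivalence $F\circ_{A_0}-\colon\BMod_{(A_0,A'')}\to\BMod_{(\unit,A'')}$. The two restriction functors are conservative, preserve realizations, and have left adjoints. The square commutes with these left adjoints because $A'F\simeq G$. So $G\circ_A-$ is an equivalence by \cite[Corollary 4.7.3.16]{HA}, and $G$ is invertible by the Yoneda lemma. Its inverse $H$ satisfies $F\circ_{A_0}H\simeq A'$, so $H\simeq UA'$ lies in $\sX$.
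\end{proof}

\section{Koszul duality}

A \emph{pairing} is a right fibration $\sP\to\sM\times\sN^\op$, whose fibers we denote by $P(M,N)$. An object over $(M,N)$ is \emph{left universal} if it corepresents $P(M,-)$, or equivalently if it is final among the objects over $M$. It is \emph{right universal} if it represents $P(-,N)$, and \emph{perfect} if it is both. The pairing is perfect if every object of $\sM$ and of $\sN$ underlies a perfect object.

The basic example is the twisted arrow category $\Tw(\sC)\to\sC\times\sC^\op$, with $P=\Map$. By \cite[\S5.2.1]{HA}, the functor $\Tw$ identifies categories with perfect pairings and the maps between them that preserve perfect objects. Thus a perfect pairing determines an equivalence $\sM\simeq\sN$, naturally in such maps.

Apply $\Tw$ degreewise to $\sX$. Since $\Tw$ preserves limits and fixes spaces, we get a $2$-category $\sT$ with the same objects, whose $1$-morphisms are the $2$-morphisms of $\sX$. The projection $\sT\to\sX\times\sX^\co$ is degreewise a right fibration. Pulling back lax functors degreewise shows that
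\[
\Lax([n],\sT)\longrightarrow\Lax([n],\sX)\times\Lax([n],\sX^\co)
\]
is a right fibration. In particular, algebras and bimodules in $\sT$ form pairings.

Suppose that a simplicial object of $\sT$ lies over $(M_\bullet,N^\bullet)$, and that $|M_\bullet|$ and $\Tot N^\bullet$ are absolute. Then it has an absolute realization lying over these, because $\Map(|M_\bullet|,\Tot N^\bullet)\simeq\lim_n\Map(M_n,N^n)$. So an algebra in $\sT$ over an admissible algebra $A$ and an admissible coalgebra $Q$ is admissible, and relative composition over it covers $\circ_A$ and $\cobar_Q$.

\begin{definition}
Let $\sV_x$ be the monoidal category of objects of $\sX(x,x)$ equipped with a factorization $\unit\to X\to\unit$ of the identity. A \emph{twisting} on $x$ is an algebra $T$ in $\Tw(\sV_x)$. It lies over an augmented algebra $A$ and a coaugmented coalgebra $Q$. We also regard $T$ as an algebra in $\sT$.
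\end{definition}

The unit of $\sV_x$ is a zero object. Hence there is a unique twisting $T_A$ over $(A,\unit)$, and it is initial among twistings over $A$. Dually we have $T_Q$ over $(\unit,Q)$, and there are algebra maps
\[
\unit\longleftarrow T_A\longrightarrow T\longleftarrow T_Q\longrightarrow\unit .
\]
Let $T'$ be a second twisting, over $(A',Q')$, and let $E$ be a $(T,T')$-bimodule over $(M,N)$. If the algebras, respectively the coalgebras, are admissible, we put
\begin{align*}
\beta(E)&=\unit\circ_{T_A}E\circ_{T_{A'}}\unit=\bigl(\unit\circ_AM\circ_{A'}\unit\to N\bigr),\\
\gamma(E)&=\unit\circ_{T_Q}E\circ_{T_{Q'}}\unit=\bigl(M\to\unit\cobar_QN\cobar_{Q'}\unit\bigr).
\end{align*}
The notation $\beta(T)$, $\gamma(T)$ refers to $T$ as a $(T,T)$-bimodule. We will also use the left and right $T$-modules
\[
K^l=T\circ_{T_Q}\unit,\quad K^r=\unit\circ_{T_Q}T,\qquad L^l=T\circ_{T_A}\unit,\quad L^r=\unit\circ_{T_A}T .
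\]
These always exist, since the bar constructions project to split ones. The first two lie over $(A,\unit)$ and the last two over $(\unit,Q)$. The unit maps from $\id_\unit$ to $\unit\circ_{T_A}T\circ_{T_Q}\unit$ and to $\unit\circ_{T_Q}T\circ_{T_A}\unit$ project to equivalences, so they are equivalences. Thus $\beta(K^l)$, $\beta(K^r)$, $\gamma(L^l)$ and $\gamma(L^r)$ are invertible.

The next two propositions are versions of results in \cite{HA,BCN,BB}. We include proofs because we need the precise description of the universal objects. Write $qM=\unit\circ_AM\circ_{A'}\unit$, and let $t$ be the right adjoint of $q$, which forms trivial bimodules.

\begin{proposition}\label{prop:bimod}
Suppose that $A$ and $A'$ are admissible.
\begin{enumerate}
\item A $(T,T')$-bimodule $E$ is left universal if and only if $\beta(E)$ is invertible.
\item Every $(A,A')$-bimodule $M$ underlies a left universal $(T,T')$-bimodule. We write $BM$ for the resulting bicomodule; its underlying object is $qM$.
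\item Suppose that $T'=\unit$ and $\beta(T)$ is invertible. Then $B(tY)$ is the cofree comodule $QY$, and $\Map(M,tY)\to\Map(BM,BtY)$ is an equivalence for all $M$ and $Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that an adjunction $F\dashv G$ between the total categories of two right fibrations covers an adjunction $F_0\dashv G_0$ of the bases. Then $F$ maps the fiber over $b$ equivalently to the fiber over $F_0b$. An inverse is $G$ followed by pullback along $b\to G_0F_0b$, since all morphisms are cartesian.

Apply this to induction along $(T_A,T_{A'})\to(T,T')$ and along $(T_A,T_{A'})\to(\unit,\unit)$. These functors cover $(M,Y)\mapsto(M,QYQ')$ and $(M,Y)\mapsto(qM,Y)$. We obtain
\begin{equation}\label{eq:cofree}
P(M,QYQ')\simeq\Map(qM,Y)\simeq\Map(M,tY).
\end{equation}
The first map sends $E$ to $\beta(E)$ followed by the counit $QYQ'\to Y$. The inverse of the composite pulls back $L^l\circ\id_Y\circ L'^r$, the induction of the trivial bimodule $\id_Y$. So this object is right universal.

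Next, $P$ carries the resolution of $M$ by free bimodules, and that of $N$ by cofree bicomodules, to limit diagrams. Indeed, either resolution is a colimit cone in the base whose underlying diagram is split. A lift of its simplicial part has a colimit, which is computed on underlying objects and lies over this cone. Conversely, every lift of the cone is a colimit, as right fibrations are conservative.

For (1), let $E$ lie over $(M,N)$. It is left universal when $\Map(N,N')\to P(M,N')$ is an equivalence for all $N'$. By the previous paragraph it suffices to take $N'=QYQ'$. By \eqref{eq:cofree}, the map is then $\beta(E)^*\colon\Map(N,Y)\to\Map(qM,Y)$.

For (2), if $M=AXA'$ is free, take $K^l\circ\id_X\circ K'^r$. In general, let $M_\bullet$ be the free resolution. Then $P(M_\bullet,-)$ is corepresented by a simplicial bicomodule $N_\bullet$. By \eqref{eq:cofree} its underlying object is $qM_\bullet$, which has colimit $qM$. The forgetful functor from bicomodules creates colimits, so $|N_\bullet|$ exists, and it corepresents $P(M,-)$.

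For (3), the right universal object $L^l\circ\id_Y$ lies over $(tY,QY)$. It is also left universal, since $\beta(L^l\circ\id_Y)=\beta(T)\circ\id_Y$.
\end{proof}

\begin{proposition}\label{prop:alg}
Let $A$ be an admissible augmented algebra. There is a left universal twisting over $A$, and a twisting $T$ over $A$ is left universal if and only if $\beta(T)$ is invertible.
\end{proposition}
\begin{proof}
We follow \cite[\S5.2.2]{HA}. Realizations in $\sV_x$ are computed in $\sX(x,x)$, so $A$ is admissible in $\sV_x$. Let $\sB$ be the monoidal category of $T_A$-bimodules in $\Tw(\sV_x)$ that lie over the unit $A$-bimodule $A$. Algebras in $T_A$-bimodules are algebras under $T_A$ \cite[Corollary 3.4.1.7]{HA}. Hence algebras in $\sB$ are the twistings over $A$. By Proposition~\ref{prop:bimod} for $\sV_x$, the category $\sB$ has a final object, characterized by the invertibility of $\beta$. A final object of a monoidal category has a unique algebra structure, and is then a final algebra.
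\end{proof}

The coalgebra underlying this twisting is, by definition, Lurie's bar construction $BA$. The duals of the two propositions define the cobar functors $C$, with $\gamma$ in place of $\beta$. When both are defined, $B$ is left adjoint to $C$.

Let $A$ be admissible. Let $E$ and $E'$ be left universal right and left $T$-modules, over $M$ and $N$. The bar construction $ET^\bullet E'$ determines a coaugmented cosimplicial object
\begin{equation}\label{eq:mu}
M\circ_AN\longrightarrow BM\circ Q^\bullet\circ BN .
\end{equation}
It is natural in $M$ and $N$ by the Yoneda lemma, and compatible with whiskering because $\beta$ is. We write $\mu_{M,N}\colon M\circ_AN\to BM\cobar_QBN$ for the map to the totalization, when the latter exists. If $Q$ is admissible, then $\mu_{M,N}=E\circ_TE'$. Dually, right universal modules give maps $\nu_{M,N}\colon CM\circ_ACN\to M\cobar_QN$.

\begin{definition}
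A twisting is \emph{convergent} if $A$ and $Q$ are admissible and all maps $\mu_{M,N}$ and $\nu_{M,N}$ are equivalences. An augmented algebra or coaugmented coalgebra is convergent if it underlies such a twisting. Let $\bMor^\conv(\sX)$ be the double category obtained from $\bMor(\sX)$ by base change of its category of objects to the category of convergent augmented algebras. Define $\cobMor^\conv(\sX)$ dually.
\end{definition}

\begin{theorem}\label{thm:general}
For every $2$-category $\sX$ there is an equivalence of double categories
\[
\bMor^\conv(\sX)\simeq\cobMor^\conv(\sX).
\]
It is given by $B$ on augmented algebras, their maps, and bimodules, and its inverse is given by $C$.
\end{theorem}

Convergence is also necessary. If $A$ and $BA$ are admissible, $B$ is an equivalence on left and right modules, and $\mu$ is invertible, then left and right universal modules coincide, so $\nu$ is invertible too.

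\section{The proof}

\begin{lemma}\label{lem:perfect}
Let $T$, $T'$ and $T''$ be convergent twistings.
\begin{enumerate}
\item A $(T,T')$-bimodule is left universal if and only if it is right universal.
\item $T$ is perfect, both as a twisting and as a $(T,T)$-bimodule.
\item If $E$ and $E'$ are perfect $(T,T')$- and $(T',T'')$-bimodules, then $E\circ_{T'}E'$ is perfect.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be a left universal left $T$-module. Since $K^r$ is left universal, $\gamma(E)=K^r\circ_TE$ is an instance of $\mu$. So it is invertible, and $E$ is right universal. The same argument applies to right modules.

Now let $E$ be a bimodule with $\beta(E)$ invertible. The left module $E\circ_{T_{A'}}\unit$ is left universal, hence right universal. So $\unit\circ_{T_Q}E\circ_{T_{A'}}\unit$ is invertible. This says that the right module $\unit\circ_{T_Q}E$ is left universal. It is therefore right universal, which says that $\gamma(E)$ is invertible. The converse is dual, and (1) follows.

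The module $L^r$ is right universal, hence left universal. So $\beta(T)=\beta(L^r)$ is invertible, and dually so is $\gamma(T)$. This gives (2), by Propositions~\ref{prop:bimod} and~\ref{prop:alg}. Finally,
\[
\beta(E\circ_{T'}E')=(\unit\circ_{T_A}E)\circ_{T'}(E'\circ_{T_{A''}}\unit)
\]
is a relative composite of left universal one-sided $T'$-modules. It is thus an instance of $\mu$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\mathbb P_0$ be the category of twistings whose algebra and coalgebra are both convergent. The twistings themselves need not be convergent. Let $\mathbb P$ be the base change of $\bMor(\sT)$ along $\mathbb P_0\to\bMor(\sT)_0$. This is a double category. Since the projection from $\sT$ detects equivalences, the map
\begin{equation}\label{eq:pairing}
\mathbb P_n\longrightarrow\bMor^\conv(\sX)_n\times\cobMor^\conv(\sX)_n^\op
\end{equation}
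is a pairing, natural in $[n]$. Call an object of $\mathbb P_n$ \emph{good} if its vertices are convergent twistings and its $n$ successive edges are perfect bimodules. By Lemma~\ref{lem:perfect}, the simplicial operators preserve good objects. By Proposition~\ref{prop:bimod}, Lemma~\ref{lem:perfect} and the Segal condition, every object of either factor of the base underlies a good object.

We claim that good objects are left universal for \eqref{eq:pairing}. By the Segal condition we may assume $n\leq1$, and $n=0$ is Lemma~\ref{lem:perfect}(2). Let $E\in\mathbb P_1$ be good, lying over an $(A,A')$-bimodule $M$. Restriction of scalars makes the fiber of $\mathbb P_1$ over $M$ a cartesian fibration over the category of pairs of twistings in $\mathbb P_0$ over $A$ and $A'$. The image of $E$ in that category is final. Any restriction of $E$ to another such pair has the same $\beta$, since $\beta$ depends only on the restriction to $(T_A,T_{A'})$. So every such restriction is final in its fiber, by Proposition~\ref{prop:bimod}. It follows that $E$ is final among the objects over $M$.

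Dually, good objects are right universal. By uniqueness of universal objects, they are exactly the perfect ones. So \eqref{eq:pairing} is a simplicial object in perfect pairings and maps preserving perfect objects. This yields the required equivalence of simplicial categories.
\end{proof}

The following criterion is how we will verify convergence.

\begin{proposition}\label{prop:criterion}
Suppose that $\sX$ satisfies the hypothesis of Theorem~\ref{thm:blom}.
\begin{enumerate}
\item Let $Q$ be an admissible coaugmented coalgebra. If $\cobar_Q$ preserves realizations in each variable, and $\unit\cobar_Q-$ and $-\cobar_Q\unit$ are conservative, then $Q$ is convergent.
\item Let $A$ be an augmented algebra. If $BA$ is convergent and $\unit\circ_A-$ is conservative on left modules, then $A$ is convergent.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $T$ be the right universal twisting over $Q$, with algebra $A=CQ$. Then $\mu_{A,A}=K^r\circ_TK^l=\gamma(T)$ is invertible. By whiskering, $\mu$ is invertible on free modules. Its source and target preserve realizations in each variable, so it is always invertible. As in Lemma~\ref{lem:perfect}, left universal one-sided modules are then right universal; that is, the unit $M\to CBM$ is invertible. Since $C$ is conservative, so is the counit. Thus right universal modules are left universal, and $\nu$ is an instance of $\mu$.

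(2) Let $T$ be left universal over $A$, and let $T'$ be a convergent twisting over $(A',BA)$. Since $T'$ is right universal, there is a map $T\to T'$ lying over some $f\colon A\to A'$ and the identity of $BA$. Both $\beta(T)$ and $\beta(T')$ are invertible, so $\unit\circ_A\unit\to\unit\circ_{A'}\unit$ is an equivalence. This map is obtained by applying $-\circ_{A'}\unit$ to the right $A'$-module map $\unit\circ_AA'\to\unit$. That functor is conservative by Theorem~\ref{thm:general}. So $\unit\circ_AA'\simeq\unit$, which means that $\unit\circ_Af$ is an equivalence. Hence so is $f$.
\end{proof}

\section{Nonunital operads}

We recall the $2$-category $\sS$ from \cite[\S3.2]{BB}. Its objects are stable presentable categories. A morphism $F\colon\sA\to\sB$ is a sequence of functors $F_n\colon(\sA^{\times n})_{h\Sigma_n}\to\sB$, for $n\geq1$, that preserve colimits in each variable. Composition is given by
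\begin{equation}\label{eq:partition}
(F\circ G)_I\simeq\bigoplus_{E\in\mathrm{Part}(I)}F_E\circ\{G_J\}_{J\in E}.
\end{equation}
It preserves sifted colimits in both variables and is exact in the first. In particular, all operads are admissible.

The sequences concentrated in arity one form the $2$-category of colimit-preserving functors. The functor $F\mapsto F_1$ respects composition, and on mapping categories it is adjoint on both sides to the inclusion. So there are maps of operads $\sO_1\to\sO\to\sO_1$, and likewise for cooperads.

We first identify the absolute totalizations in $\sS$.

\begin{lemma}\label{lem:pro}
A coaugmented cosimplicial object $Z^\bullet$ of $\sS(\sA,\sB)$ is an absolute totalization if and only if $Z^\bullet_n(a_1,\dots,a_n)$ is a limit diagram in $\Pro(\sB)$ for all $n$ and all $a_i\in\sA$.
\end{lemma}
\begin{proof}
The condition implies that $Z^\bullet$ is a limit diagram, and by \eqref{eq:partition} it is stable under precomposition. A functor that is exact in each variable extends to a functor of pro-objects that preserves limits in each variable. Since $\Delta$ is cosifted, the extension preserves totalizations in all variables jointly. So the condition is also stable under postcomposition.

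Conversely, let $Z^\bullet$ be absolute. Precompose with the functor $\Sp\to\sA$ sending $\Sph$ to $\bigoplus a_i$. Limits of sequences out of $\Sp$ are computed aritywise. Passing to a retract, we see that every colimit-preserving functor $F\colon\sB\to\sB'$ in $\sS$ takes $Y^\bullet=Z_n^\bullet(a_1,\dots,a_n)$ to a limit diagram.

Put $W_m=\fib(Y^{-1}\to\Tot_mY)$, and let $\phi=\colim_m\map(W_m,-)\colon\sB\to\Sp$. This functor is exact and accessible. The category $\sB'$ of triples $(b,e,\phi b\to e)$ is therefore stable and presentable, and its limits are computed componentwise. The functor $Fb=(b,\phi b,\id)$ is left adjoint to the projection, so $\lim_mFW_m=0$. The second component of this limit is
\[
\lim_m\colim_k\map(W_k,W_m)=\map_{\Pro(\sB)}(W,W).
\]
Hence the pro-object $W$ is zero.
\end{proof}

For a cooperad $\sQ$ on $\sA$, write $\sD=\LcoMod_{\sQ_1}(\sA)$. This category is stable and presentable. The forgetful functor $U\colon\sD\to\sA$ and the cofree functor $R\colon\sA\to\sD$ preserve colimits, and they are a left and a right $\sQ_1$-comodule in $\sS$. Giving a left $\sQ_1$-comodule $N$ in $\sS(\sA',\sA)$ amounts to giving $\widetilde N\in\sS(\sA',\sD)$, with $N=U\widetilde N$.

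\begin{proposition}\label{prop:admissible}
A nonunital cooperad $\sQ$ is admissible if and only if $\sQ_1$ is regular. In that case $\cobar_\sQ$ preserves realizations in each variable.
\end{proposition}
\begin{proof}
Suppose that $\sQ$ is admissible. Regard $R$ and $U$ as $\sQ$-comodules along $\sQ_1\to\sQ$. The arity one part of $R\sQ^\bullet U$, evaluated at $V\in\sD$, is the cofree resolution of $V$. Its Tot-tower is pro-constant by Lemma~\ref{lem:pro}. So $V$ is a retract of a finite limit of cofree comodules.

Now let $\sQ_1$ be regular. We first treat $\cobar_{\sQ_1}$. For a right $\sQ_1$-comodule $M\colon\sA\to\sB$, put
\[
\widetilde M_n(V_1,\dots,V_n)=\Tot\,(M\sQ_1^\bullet U)_n(V_1,\dots,V_n)\in\Pro(\sB).
\]
This is exact in each $V_i\in\sD$. Since $M\sQ_1^\bullet UR$ is split,
\begin{equation}\label{eq:tilde}
\widetilde M_n(RX_1,\dots,RX_n)\simeq M_n(X_1,\dots,X_n).
\end{equation}
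By regularity, $\widetilde M_n$ takes values in the thick subcategory $\sB\subseteq\Pro(\sB)$.

We check that $\widetilde M_n$ preserves sums, and hence colimits, in each variable. The map
\[
\textstyle\bigoplus_{j\in J}\widetilde M_n(V_j,W_2,\dots,W_n)\to\widetilde M_n(\bigoplus_{j\in J}V_j,W_2,\dots,W_n)
\]
is exact in the family $(V_j)\in\sD^J$ and in each $W_i$. By \eqref{eq:tilde} it is an equivalence when all entries are cofree. Every family is a retract of the constant family with value $\bigoplus V_j$, and so lies in the thick subcategory generated by families of cofree comodules. Therefore the map is always an equivalence.

Thus $\widetilde M\in\sS(\sD,\sB)$, and by Lemma~\ref{lem:pro} it is an absolute totalization of $M\sQ_1^\bullet U$. It follows that $\sQ_1$ is admissible, with $M\cobar_{\sQ_1}N\simeq\widetilde M\circ\widetilde N$. The functor $M\mapsto\widetilde M$ preserves colimits, as we can check on cofree comodules using \eqref{eq:tilde}. So $\cobar_{\sQ_1}$ preserves realizations in each variable.

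We turn to $\sQ$. Right $\sQ$-comodules with a given target form a stable category. Let $\Phi M=M\cobar_{\sQ_1}\sQ$ be the coinduction along $\sQ\to\sQ_1$. By Remark~\ref{rem:hat}, the cobar construction $\Phi M\cobar_\sQ N\simeq M\cobar_{\sQ_1}N$ is absolute. If $M$ vanishes below arity $k$, then the unit $M\to\Phi M$ is an equivalence in arities $\leq k$. Put
\[
M^0=M,\qquad M^{j+1}=\cofib(M^j\to\Phi M^j).
\]
Then $M^j$ vanishes in arities $\leq j$. So in arity $n$, the cosimplicial object $M\sQ^\bullet N$ is a finite extension of shifts of the objects $(\Phi M^j)\sQ^\bullet N$ with $j<n$. By Lemma~\ref{lem:pro}, its totalization is absolute. In arity $n$ it is naturally a finite extension of shifts of the $M^j\cobar_{\sQ_1}N$, each of which preserves realizations in $M$ and in $N$.
\end{proof}

\begin{lemma}\label{lem:conservative}
If $\sQ_1$ is regular and conilpotent, then $\unit\cobar_\sQ-$ and $-\cobar_\sQ\unit$ are conservative. If $\sO_1$ is nilpotent, then $\unit\circ_\sO-$ is conservative.
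\end{lemma}
\begin{proof}
The functor $-\cobar_\sQ\unit$ is exact. Suppose that it kills $M$, and that $M$ vanishes below arity $k$. Then $(M\cobar_\sQ\unit)_k=(M\cobar_{\sQ_1}\unit)_k$ is the restriction of $\widetilde M_k$ to trivial comodules. These generate $\sD$ under colimits, so $\widetilde M_k=0$. By \eqref{eq:tilde}, $M_k=0$.

Let $f\colon N\to N'$ be a map of left comodules that is an equivalence below arity $k$. By \eqref{eq:partition}, the fiber of $\sQ^mN\to\sQ_1^mN$ in arity $k$ involves only the $N_j$ with $j<k$. So $\unit\cobar_\sQ f$ and $\unit\cobar_{\sQ_1}f$ have the same fiber in arity $k$. The functor $\unit\cobar_{\sQ_1}-\colon\sD\to\sA$ is right adjoint to the trivial comodule functor, and hence conservative. So if $\unit\cobar_\sQ f$ is an equivalence, then so is $f_k$.

The same argument with cofibers, using $\sO_1\to\sO$, reduces the last claim to the conservativity of $q=\unit\circ_{\sO_1}-$ on $\LMod_{\sO_1}(\sA)$. If $qV=0$, then $\map(V,-)$ vanishes on trivial modules. By nilpotence it vanishes on $V$, so $V=0$.
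\end{proof}

\begin{lemma}\label{lem:descent}
If $\sO_1$ is nilpotent and $\sQ=B\sO$, then $\sQ_1$ is regular and conilpotent.
\end{lemma}
\begin{proof}
Put $\sM=\LMod_{\sO_1}(\sA)$, with its adjunction $q\colon\sM\rightleftarrows\sA\colon t$. We first show that a tower $Z=\{Z_m\}$ in $\sM$ is pro-constant if $qZ$ is.

Extend $q$ and $t$ to pro-objects, and put $I=\fib(\id\to tq)$. Let $\sN\subseteq\Pro(\sM)$ consist of the $Y$ for which some iterate $I^kY\to Y$ is null. This subcategory is thick, since the exponents $k$ add in extensions. It contains the image of $t$, since $t\to tqt$ is split.

For $V\in\sM$, the product $\prod_{\mathbb N}V$ formed in $\Pro(\sM)$ is exact in $V$, and lies in the image of $t$ if $V$ does. By nilpotence it always lies in $\sN$. Taking $V=\bigoplus Z_m$ and passing to a retract gives $\prod Z_m\in\sN$. As $Z$ is the fiber of an endomorphism of this product, $Z\in\sN$. So $Z$ is a retract of $\cofib(I^kZ\to Z)$ for some $k$, and this is a finite extension of the objects $tqI^jZ$. These are constant, by induction on $j$ and the formula $qIY=\fib(qY\to qtqY)$. Hence $Z$ is constant.

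The arity one part of the left universal twisting over $\sO$ still has invertible $\beta$. Applying Proposition~\ref{prop:bimod} to it and to modules with source $\Sp$, we get an exact functor $B\colon\sM\to\sD$ with $UB\simeq q$. It takes trivial modules to cofree comodules, and free modules to trivial comodules. It is fully faithful by Proposition~\ref{prop:bimod}(3) and nilpotence.

The cofree resolution of any $V\in\sD$ is therefore of the form $BX^\bullet$, and $qX^\bullet$ is split. By the first part, the Tot-tower of $X^\bullet$ is pro-constant, so $B\Tot X^\bullet\simeq V$. Thus $B$ is an equivalence. The lemma follows, since $\sM$ is generated by the trivial modules as a thick subcategory and by the free modules under colimits.
\end{proof}

\begin{theorem}\label{thm:classification}
For an augmented nonunital operad $\sO$, the following are equivalent:
\begin{enumerate}
\item $\sO_1$ is nilpotent;
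\item $\sO$ is convergent;
\item $\mu_{M,N}\colon M\circ_\sO N\to BM\cobar_{B\sO}BN$ is an equivalence for all $M$ and $N$.
\end{enumerate}
A coaugmented nonunital cooperad $\sQ$ is convergent if and only if $\sQ_1$ is regular and conilpotent.
\end{theorem}
\begin{proof}
If $\sQ_1$ is regular and conilpotent, then $\sQ$ is convergent by Proposition~\ref{prop:admissible}, Lemma~\ref{lem:conservative} and Proposition~\ref{prop:criterion}(1). So (1) implies (2), by Lemmas~\ref{lem:conservative} and~\ref{lem:descent} and Proposition~\ref{prop:criterion}(2). Clearly (2) implies (3).

Assume (3). Any whiskering of \eqref{eq:mu} is a diagram of the same form, so \eqref{eq:mu} is an absolute totalization. Let $M\colon\sA\to\sM$ and $N\colon\sM\to\sA$ be the free and forgetful functors for $\sM=\LMod_{\sO_1}(\sA)$, regarded as $\sO$-modules along $\sO\to\sO_1$. The arity one part of \eqref{eq:mu}, evaluated at $V\in\sM$, has the form
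\begin{equation}\label{eq:amitsur}
V\longrightarrow t\,(B\sO)_1^\bullet\,qV .
\end{equation}
By Lemma~\ref{lem:pro}, $V$ is a retract of a finite limit of trivial modules. This proves (1).

Finally, a convergent cooperad is $B\sO$ for a convergent $\sO$, so Lemma~\ref{lem:descent} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Theorems~\ref{thm:general} and~\ref{thm:classification}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The last sentence is Proposition~\ref{prop:admissible}. A strongly positive (co)operad, that is, one with unary part the identity, has a unique (co)augmentation and is convergent. The functors $B$ and $C$ commute with taking unary parts. So Theorem~\ref{thm:A} restricts to an equivalence $\Mor_+\simeq\coMor_+$ between the full subcategories on strongly positive objects.

It remains to see that $\Mor_+\subseteq\Mor(\sS)$ and $\coMor_+\subseteq\coMor(\sS)$ are essentially surjective. Given $\sO$, apply Lemma~\ref{lem:base} to $\sO_1\to\sO$ and the free and forgetful functors $F$ and $U$ of $\LMod_{\sO_1}(\sA)$. We have $UF\simeq\sO_1$, and the free resolution gives $F\circ_{\sO_1}U\simeq\unit$. The resulting operad has unary part $F\circ_{\sO_1}\sO_1\circ_{\sO_1}U\simeq\unit$, so it is strongly positive.

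Given an admissible $\sQ$, the comonad $\sQ_1$ is admissible by Proposition~\ref{prop:admissible}. Apply the dual of Lemma~\ref{lem:base} to $\sQ\to\sQ_1$ and the functors $R$ and $U$. The resulting cooperad on $\sD$ is strongly positive for the same reason, and hence admissible.
\end{proof}

\begin{example}
Let $\sO$ be a rational nonunital operad such that $\sO(1)$ is connective, has $\pi_0=\mathbb Q$, and has finitely many nonzero homotopy groups. The Postnikov layers of the diagonal $\sO(1)$-bimodule are trivial bimodules. Tensoring gives every module a finite filtration with trivial layers, so $\sO$ is convergent. This covers the framed little $d$-discs operad, where $\sO(1)=C_*(SO(d);\mathbb Q)$.

In contrast, an operad with $\sO(1)=\mathbb Q[x]$ and $x\mapsto0$ is not convergent. Indeed, $x$ acts nilpotently on the homotopy of any module in the thick subcategory generated by trivial modules.
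\end{example}

Condition (3) of Theorem~\ref{thm:classification} involves modules with values in arbitrary stable presentable categories. For operads in spectra one can usually do with less.

\begin{proposition}
Let $\sO$ be an augmented nonunital operad in spectra with $\pi_*\sO(1)$ countable. If $\mu_{M,N}$ is an equivalence for all modules $M$ and $N$ in symmetric sequences of spectra, then $\sO_1$ is nilpotent.
\end{proposition}
\begin{proof}
By whiskering, every colimit-preserving functor $G\colon\sM\to\Sp$ takes \eqref{eq:amitsur} to a limit diagram. So $\lim GW_m=0$, where $W_m$ is the fiber of the map from $V$ to $\Tot_m$. Take $G=\bigoplus_P\map(P,-)$, summed over representatives of the compact modules, and also take a countable sum of copies of this $G$. By the Milnor sequence, the tower $H_m=\pi_0GW_m$ has $\lim H=0$ and $\lim^1H^{\oplus\mathbb N}=0$.

The second condition is equivalent to the Mittag-Leffler condition \cite{Emmanouil}, so $H$ is pro-zero. That is, for each $m$ some map $W_{m'}\to W_m$ is phantom. The homotopy category of compact modules is countable, so a composite of two phantom maps vanishes \cite{Neeman}. Hence $W$ is pro-zero, and $V$ is a retract of a finite limit of trivial modules.
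\end{proof}

We do not know whether countability can be omitted here.

\section{Constant terms}

We now allow arity zero. Let $R$ be a connective commutative ring spectrum. Symmetric sequences of $R$-modules form a monoidal category under
\[
M\circ N=\bigoplus_{k\geq0}(M(k)\otimes N^{\otimes k})_{h\Sigma_k},
\]
where $\otimes$ is Day convolution; see \cite[\S4.1.2]{Brantner}. This product preserves sifted colimits in both variables and all colimits in the first.

Let $\sF_c$ consist of the sequences that are $(c-n)$-connective in each arity $n$. Then $\sF_c\otimes\sF_d\subseteq\sF_{c+d}$ and $\sF_c\circ\sF_1\subseteq\sF_c$, and $\bigcap_c\sF_c=0$. So $\sF_1$ is a monoidal category, which we regard as a $2$-category with one object. It satisfies the hypothesis of Theorem~\ref{thm:blom}.

For a cosimplicial object $Z$, let $N^mZ$ be the total fiber of the $m$-cube of codegeneracies. The fiber of $\Tot_mZ\to\Tot_{m-1}Z$ is $\Omega^mN^mZ$. Call $Z$ \emph{$c$-bounded} if $N^mZ\in\sF_{c+2m}$ for all $m$. In that case $\Tot Z\in\sF_c$, and
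\begin{equation}\label{eq:rate}
\fib(\Tot Z\to\Tot_mZ)\in\sF_{c+m+1}.
\end{equation}

\begin{lemma}\label{lem:bounded}
Totalization commutes with colimits of $c$-bounded objects. The totalization of a $1$-bounded object is absolute in $\sF_1$.
\end{lemma}
\begin{proof}
The first claim follows from the uniform estimate \eqref{eq:rate}. That estimate also shows that $\Tot Z$ is preserved by any exact functor $G$ for which there is a $d$ with $G\sF_e\subseteq\sF_{e+d}$ for all $e$. This applies to $-\circ Y$ for $Y\in\sF_1$, and to $-\otimes Y$ for $Y\in\sF_d$.

Let $Z$ be $c$-bounded and $Z'$ be $d$-bounded. By the Dold--Kan decomposition, $N^m(Z\otimes Z')$ is a sum of terms $N^iZ\otimes N^jZ'$ with $i+j\geq m$. So $Z\otimes Z'$ is $(c+d)$-bounded. Totalizing one variable at a time gives $\Tot(Z\otimes Z')\simeq\Tot Z\otimes\Tot Z'$.

Now let $Z$ be $1$-bounded and $Y\in\sF_1$. Each $Y(k)\otimes Z^{\otimes k}$ is $1$-bounded, with totalization $Y(k)\otimes(\Tot Z)^{\otimes k}$. Taking orbits and sums gives $\Tot(Y\circ Z)\simeq Y\circ\Tot Z$.
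\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
An iterated composition product is a colimit, over levelled trees, of tensor products of vertex labels. If a tree has $n$ inputs and $v$ vertices, then the arities of its vertices add up to $n+v-1$. So a tree with labels in $\sF_{c_1},\dots,\sF_{c_v}$ contributes an object of $\sF_{1+\sum(c_i-1)}$.

Let $\sQ=\unit\oplus\overline\sQ$ with $\overline\sQ\in\sF_3$, and let $M$ and $N$ be comodules in $\sF_1$. The summand $N^m(M\sQ^\bullet N)$ is indexed by the trees with at least one label $\overline\sQ$ at each of the $m$ middle levels. So $M\sQ^\bullet N$ is $1$-bounded. By Lemma~\ref{lem:bounded}, $\sQ$ is admissible and $\cobar_\sQ$ preserves realizations. By \eqref{eq:rate}, the augmentation ideal of $C\sQ$ lies in $\sF_2$.

Let $f$ be a map of left comodules with cofiber in $\sF_c$. The same count shows that $\cofib(\sQ^\bullet f)$ is $c$-bounded, since a tensor product of copies of $f$ has cofiber filtered by terms containing a factor $\cofib f$. Its $\Tot_0$ is $\cofib f$. If $\unit\cobar_\sQ f$ is an equivalence, then \eqref{eq:rate} gives $\cofib f\in\sF_{c+2}$. By induction $f$ is an equivalence. The same argument works for right comodules, so $\sQ$ is convergent by Proposition~\ref{prop:criterion}(1).

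Now let $\sO=\unit\oplus\overline\sO$ with $\overline\sO\in\sF_2$. The $m$th normalized term of $\sO^\bullet N$ lies in $\sF_{1+m}$, so the $m$th skeletal layer of its realization lies in $\sF_{1+2m}$. Taking $N=\unit$ shows that the coaugmentation coideal of $B\sO$ lies in $\sF_3$. Thus $B\sO$ is convergent.

If $f$ is a map of left modules with cofiber in $\sF_c$, the same count shows that $\cofib f\to\cofib(\unit\circ_\sO f)$ has cofiber in $\sF_{c+2}$. If $\unit\circ_\sO f$ is an equivalence, it follows that $\cofib f\in\sF_{c+1}$, and so inductively $f$ is an equivalence. By Proposition~\ref{prop:criterion}(2), $\sO$ is convergent.

So the two classes in the theorem consist of convergent objects, and they are exchanged by $B$ and $C$. Now apply Theorem~\ref{thm:general} to $\sF_1$.
\end{proof}

We finish by showing that some hypothesis on the constant terms is needed.

\begin{proposition}\label{prop:nogo}
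Let $\sQ$ be a strongly positive cooperad in spectra with $k\otimes\sQ(p)\neq0$ for some field $k$ and some $p\geq2$. Then $\sQ$ is not admissible in the monoidal category of all symmetric sequences of spectra.
\end{proposition}
\begin{proof}
Fix $k$ and take $p$ minimal. Let $X=\Sph^{\oplus p}$, placed in arity zero with the trivial coaction, and let $Z^\bullet=\unit\circ\sQ^\bullet\circ X$. It has $W^\bullet=(\unit\circ\sQ^\bullet\circ\unit)(p)$ as a retract. By minimality, the only nonzero normalized term of $k\otimes W^\bullet$ is $k\otimes\sQ(p)$, in degree $1$.

By the K\"unneth theorem, the Bousfield--Kan $E_2$-term of $k\otimes(W^\bullet)^{\otimes n}$ is nonzero and concentrated in filtration $n$. So for each $n\geq1$ there is a shift $W_n^\bullet=\Sigma^{a_n}k\otimes(W^\bullet)^{\otimes n}$ and a class $x_n\in\pi_0\Tot W_n$ that vanishes in $\Tot_{n-1}$ but not in $\Tot_n$. The sums $x_1+\dots+x_m\in\pi_0\Tot_m(\bigoplus_nW_n)$ are compatible. They lift to a class in $\pi_0\Tot(\bigoplus_nW_n)$ with infinitely many nonzero components. Hence
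\[
\textstyle\bigoplus_n\Tot W_n\to\Tot(\bigoplus_nW_n)
\]
is not an equivalence.

This map is a retract of $\bigoplus_n\Tot(Y_n\circ Z)\to\Tot(\bigoplus_nY_n\circ Z)$, where $Y_n$ is $\Sigma^{a_n}k\otimes(\Sigma_n)_+$ in arity $n$. If $\Tot Z$ were absolute, both sides of the latter map would be $(\bigoplus_nY_n)\circ\Tot Z$.
\end{proof}

\end{document}
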